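\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\xl}{\underline{x}}
\newcommand{\xh}{\bar{x}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{How To Sell Ahead of an Auction with a Reserve Price}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller with one unit is followed by a competitor who auctions $M$ identical units with reserve price $r$. For $M=1$, Hendricks and Wiseman propose a revenue-maximizing mechanism for each $r$. We give a necessary and sufficient condition for their mechanism to be optimal, and we construct better mechanisms whenever it fails. With three uniform buyers it fails exactly when $0<r<2-\sqrt3$. For every $r$ and $M$ we then solve two design problems. If the seller may pay rebates to winners of the later auction, the optimum is a new rule that sells at price $r$ when the leading values lie below a ceiling. If she must use a deterministic, ex post incentive compatible mechanism without rebates, the optimum is Hendricks and Wiseman's rule, extended to $M$ units. Where the condition fails, the Bayesian optimum without rebates lies strictly between these two. We bound it but do not determine it.
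\end{abstract}

\section{Introduction}

A seller is rarely her buyers' last chance. A bidder who loses at one estate sale or government tender can usually try again at the next. By selling her good, the earlier seller removes a competitor from the later market, and by keeping it she leaves that market crowded. Hendricks and Wiseman \cite{HW}, henceforth HW, show how she can profit from this choice. In their model a second-price auction with reserve price $r$ follows her sale. When $r=0$ she should sell to the second-highest buyer, provided that his value is large relative to the third-highest, and charge both of the top two.

The hard case is a reserve price that binds but is below the monopoly price. If one buyer exceeds $r$, the seller would like to sell to him at price $r$. If two do and the lower is close to $r$, she would like to keep the good. But then the lower of the two can pretend to be below $r$, let his rival take the first unit, and buy the second cheaply. HW conclude that the best response is all or nothing: the seller should sell in all of these situations or in none of them.

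We revisit this conclusion, allowing the later auction to offer any number $M$ of units. Our first result solves the seller's problem for every $r$ when she may pay a rebate to a winner of the later auction, an instrument that HW use in their pay-your-bid implementation. The solution is in general not all or nothing. Take $M=1$. A sale to a lone high buyer earns $r$ whatever his value. Its cost is that she must also serve a second buyer with any value between $r$ and his, and this cost grows with his value. So she makes these sales when the highest value is \emph{below} a ceiling. The ceiling has an explicit formula, and the mechanism is ex post incentive compatible.

Our second result concerns HW's own class of mechanisms, in which payments depend only on reports. Their mechanism is optimal in that class if and only if our ceiling is infinite. Consequently their Theorem 6 fails whenever its hypotheses hold, and their Theorem 7 needs an additional condition. Their Theorems 2 and 4, which cover trivial and high reserve prices, are correct, and we extend them. We also show that their mechanism is always optimal among deterministic, ex post incentive compatible mechanisms. Writing $R^D$ for the best revenue in that narrower class, $R^B$ for the best in HW's class, and $R^*$ for the best with rebates, we prove
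\[
R^D=R^B=R^*\quad\text{if the ceiling is infinite},\qquad R^D<R^B<R^*\quad\text{if it is finite}.
\]
We compute $R^D$ and $R^*$ exactly. We do not compute $R^B$ in the second case. For $M=1$, however, the best of three explicit mechanisms without rebates always earns more than 95\% of $R^*$.

The model, the marginal revenue calculation for $M=1$, and the idea of putting multipliers on reports below $r$ are HW's, and they also state the $M$-unit rule for $r=0$. The theorem numbers above, and all our corrections, refer to the arXiv version \cite{HW}. See \cite{HW22} for the journal article and \cite{HWwp} for a sequel in which the second seller chooses $r$. The first-order analysis follows Myerson \cite{Myerson}. Auctions with externalities are studied by Jehiel et al.\ \cite{JMS} and Jehiel and Moldovanu \cite{JM}. Carroll and Segal \cite{CS} and Bergemann et al.\ \cite{BBM} solve other auction problems in which nonlocal constraints bind. That payments contingent on later events can help a designer is familiar from Hansen \cite{Hansen} and Mezzetti \cite{Mezzetti}. Our strict inequalities contrast with the equivalence of Bayesian and dominant-strategy implementation under linear private values (Manelli and Vincent \cite{MV}, Gershkov et al.\ \cite{GGKMS}).

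Section \ref{sec:model} sets out the model. Section \ref{sec:easy} treats the reserve prices for which pointwise maximization works, and Section \ref{sec:low} treats the rest. Section \ref{sec:direct} removes the rebates, and Section \ref{sec:rev} compares revenues. Section \ref{sec:ext} considers irregular distributions and asymmetric buyers, and Section \ref{sec:conc} concludes. The longer proofs are in the appendix.

\section{Model}\label{sec:model}

Each of $N$ risk-neutral buyers wants one unit. Values are private and independent, with common distribution $F$ on $[\xl,\xh]$, $\xl\ge0$. The density $f$ is continuous, and positive in the interior. The virtual value $\psi(x)=x-(1-F(x))/f(x)$ is weakly increasing.

The first seller (``the seller'') has one unit, which she values at zero. A buyer who obtains it leaves. The others enter an auction of $M$ units, where $N\ge M+2$. Winners there pay the larger of the highest rejected bid and a reserve price $r\in[0,\xh)$. HW's model is the case $M=1$. Ties have probability zero and are broken by a fixed order of the buyers in both periods.

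Write $x_{(1)}\ge\dots\ge x_{(N)}$ for the ordered reports and $Y_{(1)}\ge\dots\ge Y_{(N-1)}$ for the ordered values of one buyer's rivals, with $Y_{(0)}=\infty$. Let $\vee$ and $\wedge$ denote maximum and minimum, and put
\[
u=x_{(M)},\qquad v=x_{(M+1)},\qquad w=r\vee x_{(M+2)}.
\]
A buyer is \emph{high} if his report is at least $r$, and \emph{low} otherwise. Buyer $i$'s \emph{access price} $\pi_i$ is zero if he gets the first unit. Otherwise it is the larger of $r$ and the $M$-th highest value among his remaining rivals. His payoff before transfers is $(x_i-\pi_i)^+$.

A \emph{direct mechanism} maps reports to allocation probabilities $P_i\geq 0$, with $\sum_iP_i\le1$, and to transfers of either sign. A \emph{mechanism with rebates} may also promise buyer $i$ a nonnegative sum, depending on the reports and the second auction's price, that is paid only if he wins that auction. Either kind is \emph{incentive compatible} if reporting truthfully and then bidding one's value is a best response, among all plans for reporting and bidding, when the others do the same. Thus we retain HW's assumption that equilibrium bids in the second auction equal values. The mechanism is \emph{ex post} incentive compatible if this plan is optimal for every realization of the rivals' values. Individual rationality requires that type $x$ expect at least $E(x-r\vee Y_{(M)})^+$, his payoff when the seller keeps her unit.

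Let $R^*$ be the supremum of expected net revenue over incentive compatible, individually rational mechanisms with rebates. Let $R^B$ be the supremum over those that are direct, which is the problem posed by HW. Let $R^D$ be the supremum over those that are direct, deterministic, and ex post incentive compatible. Then $R^D\le R^B\le R^*$.

\section{The Optimal Mechanism when $r\le\xl$ or $\psi(r)\ge0$}\label{sec:easy}

We start with three facts that hold for every $r$. Let $H_q(s)$ be the probability that $\pi_i\le s$ when buyer $i$ reports $q$, averaged over $i$, and let $H(s)=H_s(s)$. Define the virtual surplus
\[
V(P)=E\sum_i\,[\psi(X_i)-\pi_i]\,\one\{X_i\ge\pi_i\}.
\]

\begin{lemma}\label{lem:nec}
An incentive compatible, individually rational mechanism with rebates earns at most $V(P)$, with equality if type $\xl$ of every buyer gets payoff zero. Moreover, for all $q<x$,
\begin{equation}\label{eq:IC}
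\int_q^x[H(s)-H_q(s)]\,ds\ge0 .
\end{equation}
If the mechanism is direct, then \eqref{eq:IC} also holds for $q>x$.
\end{lemma}

\begin{proof}
We argue for one buyer, with equilibrium payoff $U$, and then average. Type $x$ can report $q$ and bid $q$, so $U(x)\ge U(q)+(x-q)H(q)$. Hence $U$ is convex and $U(x)=U(\xl)+\int_{\xl}^xH$. The buyer's expected net payment is $E[(X_i-\pi_i)^+-U(X_i)]$. Integrating by parts and using $U(\xl)\ge0$ gives the revenue claim.

Type $x>q$ can instead report $q$ and bid $x$. He then also wins when $q<\pi_i\le x$, gaining at least $x-\pi_i$ because rebates are nonnegative. His payoff is therefore at least $U(q)+\int_q^xH_q$, which gives \eqref{eq:IC}. In a direct mechanism this expression is exactly his payoff, for every $q$ and $x$.
\end{proof}

Next we compute the marginal revenue $\Delta_j$ from selling to buyer $j$. Never selling gives $V=0$, because $E[(\psi(X)-\pi)\one\{X\ge\pi\}]=0$ for each fixed $\pi\in[\xl,\xh]$. A sale to a low buyer, or to one ranked below $M+1$, changes nobody else's access price. A sale to a high buyer when $v<r$ just saves him $r$. A sale to one of the top $M+1$ when $v\ge r$ adds type $v$ to the final holders and lowers the price of $M$ units from $v$ to $w$. So $V(P)=E\sum_jP_j\Delta_j$, where
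\begin{equation}\label{eq:MR}
\Delta_j=\begin{cases}
\psi(x_j)&\text{if $j$ is low or ranks below $M+1$,}\\
r&\text{if $j$ is high and $v<r$,}\\
\psi(v)+M(v-w)&\text{if $j$ is among the top $M+1$ and $v\ge r$.}
\end{cases}
\end{equation}

The third fact supplies transfers. Fix a deterministic allocation rule and the rivals' reports $y$. Call a report $q$ \emph{successful} if a buyer who reports and bids $q$ ends up with a unit from one of the sellers.

\begin{lemma}\label{lem:impl}
Suppose that for each buyer and each $y$ there is a threshold $\theta\in[\xl,\,r\vee y_{(M)}]$ such that reports above $\theta$ are successful, reports below $\theta$ are not, and $\pi_i\ge\theta$ after every unsuccessful report. Let a successful buyer pay $\theta-\pi_i$ if this is nonnegative, and otherwise give him the rebate $\pi_i-\theta$. Let the others pay nothing. This mechanism is ex post incentive compatible and individually rational, and it earns $V(P)$.
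\end{lemma}

\begin{proof}
Under any plan, a unit costs the buyer at least $\theta$ in total, and he receives no money without a unit. So type $x$ gets at most $(x-\theta)^+$, which is what truthful play gives. This payoff is at least $(x-r\vee y_{(M)})^+$, and it is zero at $x=\xl$.
\end{proof}

Following HW, define $a(w)=\min\{b\ge w:\psi(b)+M(b-w)\ge0\}$.

\begin{theorem}\label{thm:easy}
If $r\le\xl$, or if $r>\xl$ and $\psi(r)\ge0$, then $R^D=R^B=R^*$ and the following rule is optimal. If $v\ge r$, sell to the buyer ranked $M+1$ when $v\ge a(w)$ and keep the unit otherwise. If $v<r\le x_{(1)}$, sell to the lowest high buyer. If $x_{(1)}<r$, sell to the highest buyer when $\psi(x_{(1)})\ge0$.
\end{theorem}

\begin{proof}
The rule maximizes \eqref{eq:MR} pointwise. Lemma \ref{lem:impl} applies with $\theta=y_{(M)}\wedge a(y_{(M+1)})$ when $r\le\xl$. When $r>\xl$ and $\psi(r)\ge0$, it applies with $\theta=r\vee y_{(M+1)}$ if $y_{(1)}\ge r$, and with $\theta=y_{(1)}\vee\min\{s:\psi(s)\ge0\}$ otherwise. In each case successful reports have $\pi_i\le\theta$, so no rebate is paid.
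\end{proof}

\section{The Optimal Mechanism when $r>\xl$ and $\psi(r)<0$}\label{sec:low}

From here through Section \ref{sec:rev}, assume $r>\xl$ and $\psi(r)<0$. Write $a=a(r)\in(r,\xh)$, and define
\[
m(s)=-\psi(s)-M(s-r),\qquad J(y)=\int_r^{y\wedge a}m\,dF,\qquad \kappa=\frac{rF(r)}{N-M}.
\]
The function $m$ is strictly decreasing and vanishes at $a$. By \eqref{eq:MR}, a sale to a high buyer earns $r$ when exactly $M$ buyers are high. It loses $m(v)$ when exactly $M+1$ are high and $v<a$. The following mechanisms make both kinds of sale when $u$ is below a ceiling.

\begin{definition}\label{def:M}
For $k\in[r,a]\cup\{\infty\}$, the \emph{ceiling mechanism} $\cM(k)$ is as follows.
\begin{enumerate}
\item[(i)] If between $1$ and $M+1$ buyers are high and $u<k$, the lowest high buyer gets the unit and pays $r$.
\item[(ii)] Otherwise, if $v\ge a(w)$, the buyer ranked $M+1$ gets the unit and pays $a(w)$, and each of the top $M$ pays $a(w)-w$.
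\item[(iii)] Otherwise the seller keeps the unit. If in this case exactly $M+1$ buyers are high and $v<k$, each of the top $M$ is promised the rebate $v-r$.
\end{enumerate}
There are no other payments.
\end{definition}

These are the transfers of Lemma \ref{lem:impl} for the threshold
\begin{equation}\label{eq:theta}
\theta=\begin{cases}r&\text{if }y_{(M+1)}<r\text{ and }y_{(M)}<k,\\ y_{(M)}\wedge a(r\vee y_{(M+1)})&\text{otherwise.}\end{cases}
\end{equation}
To check the lemma's hypotheses, note that a low report never succeeds and that a high report above $y_{(M)}$ always does. A high report below $y_{(M)}$ succeeds exactly when it is awarded the first unit, which gives \eqref{eq:theta}. After an unsuccessful report, $\pi_i=r\vee y_{(M)}\geq\theta$ unless the unit goes to a high buyer among the top $M$ rivals. That happens only under (i) with at most $M$ high buyers, and then $\theta=r\le\pi_i$.

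So $\cM(k)$ is ex post incentive compatible. Let $R(k)$ be its revenue. Integrating \eqref{eq:MR} over the profiles at which $\cM(k)$ sells and $\cM(r)$ does not gives
\begin{equation}\label{eq:R}
R(k)=R(r)+C\int_r^{k\wedge\xh}[\kappa-J(y)]\,[1-F(y)]^{M-1}\,dF(y),
\end{equation}
where $y$ is the value of $u$, and
\[
C=\frac{N!\,F(r)^{N-M-1}}{(M-1)!\,(N-M-1)!},
\]
\[
R(r)=r\Pr(u<r\le X_{(1)})+E\big[(\psi(v)+M(v-w))^+\,\one\{v\ge r\}\big].
\]
Since $J$ is increasing, the best ceiling is where $J$ reaches $\kappa$. No other mechanism does better.

\begin{theorem}\label{thm:main}
If $J(a)>\kappa$, let $k^*\in(r,a)$ solve $J(k^*)=\kappa$. Otherwise let $k^*=\infty$. Then $\cM(k^*)$ is optimal among all incentive compatible, individually rational mechanisms with rebates, including random and asymmetric ones. Its revenue is
\[
R^*=R(r)+C\int_r^{\xh}[\kappa-J(y)]^+\,[1-F(y)]^{M-1}\,dF(y).
\]
\end{theorem}

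The proof, in Section \ref{app:main}, uses only the constraints that stop a high type from reporting that he is low. The rebate in (iii) deals with the opposite temptation. A buyer facing $y_{(M)}\in(r,k)$ and $y_{(M+1)}<r$ can get a unit for $r$ by reporting just above $r$. If a report above the ceiling makes the seller withhold, he must be compensated for the higher auction price. Paying him only when he wins keeps low types from claiming the money.

\subsection{Example: Three bidders, uniform valuations}

Let $N=3$, $M=1$, $F=U[0,1]$ and $0<r<1/2$. Then $a=(1+r)/3$, $J(a)=(1-2r)^2/6$ and $\kappa=r^2/2$. So the ceiling is finite exactly when $r<2-\sqrt3\approx0.268$.

At $r=1/4$ we have $a=5/12$ and $k^*=1/3$. Suppose that one or two values exceed $1/4$. If all values are below $1/3$, the seller sells at price $1/4$. If two are at least $5/12$, she sells and collects $5/12+1/6$. Otherwise she keeps the unit, and if the second-highest value lies in $[1/4,1/3)$ she refunds the auction's winner whatever he pays above $1/4$.

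\section{Implementation without Rebates}\label{sec:direct}

The mechanisms $\cM(r)$ and $\cM(\infty)$ pay no rebates. For $M=1$ they are the mechanisms of HW's Theorems 6 and 7, respectively. In HW's notation,
\[
R(\infty)-R(r)=NF(r)^{N-2}Z^r(r),\qquad (N-1)[J(a)-\kappa]=z^r(a(r)).
\]
HW choose between the two according to the sign of $Z^r(r)$ and assert that the better one attains $R^B$.

\begin{theorem}\label{thm:direct}
For every $M$, we have $R^D=\max\{R(r),R(\infty)\}$. Moreover:
\begin{enumerate}
\item If $J(a)\le\kappa$, then $R^D=R^B=R^*=R(\infty)$.
\item If $J(a)>\kappa$, then $R^D<R^B<R^*$.
\end{enumerate}
\end{theorem}

By \eqref{eq:R}, $Z^r(r)\le0$ implies $J(a)>\kappa$. Hence the mechanism in HW's Theorem 6 is never optimal in their class, and the one in their Theorem 7 is optimal if and only if $z^r(a(r))\le0$. HW argue that a sale at one highest value obliges the seller to sell at all larger ones. That is true for deterministic, ex post incentive compatible mechanisms (Lemma \ref{lem:mono}), but Bayesian incentive compatibility does not imply it.

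Part 1 follows from Theorem \ref{thm:main}. The formula for $R^D$ and the inequality $R^B<R^*$ are proved in Sections \ref{app:det} and \ref{app:strict}. The inequality $R^D<R^B$ follows from the next two constructions, which beat $\cM(\infty)$ and $\cM(r)$ in turn.

\begin{proposition}\label{prop:a}
The mechanism $\cM(a)$ remains incentive compatible if its rebates are paid unconditionally. Hence $R^B\ge R(a)$, and $R(a)>R(\infty)$ when $J(a)>\kappa$.\footnote{The seller need not pay anyone. Type $\xl$ gets zero and could make any report, so every report's expected transfer is nonnegative. She can charge that expectation instead.}
\end{proposition}

\begin{proof}
Truthful payoffs $U$ are unchanged. The change affects only reports $q\ge a$, at profiles where the buyer's access price is below $a$. Types $x\ge a$ win at those profiles anyway, so we need only check $x<a\le q$. Type $a$ does not gain from reporting $q$, so type $x$ loses at least $\int_x^a(H_q-H)$ by doing so. Below $r$ we have $H=0$, so we may assume $x\ge r$.

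Let $s\in[r,a)$, and let $G$ be the distribution of $Y_{(M)}$. By \eqref{eq:theta},
\[
H(s)=G(s)+\Pr(Y_{(M+1)}<r,\ s<Y_{(M)}<a).
\]
If $Y_{(M+1)}<r$, the report $q$ yields $\pi_i\le r$ whenever $Y_{(M)}\ge a$ or $Y_{(M-1)}<a$. Therefore
\begin{align*}
H_q(s)-H(s)&\ge\Pr(Y_{(M+1)}<r,\ Y_{(M)}\ge a)-\Pr(Y_{(M+1)}<r,\ s<Y_{(M)}<a\le Y_{(M-1)})\\
&=\tbinom{N-1}{M}F(r)^{N-1-M}[1-F(a)]^{M-1}\big\{1-F(a)-M[F(a)-F(s)]\big\}.
\end{align*}
The term in braces increases in $s$. Its integral over $[r,a]$ is
\[
(a-r)[1-F(a)]-M\int_r^a(s-r)\,dF=\int_r^a(m+r)\,dF>0 .
\]
So its integral over every $[x,a]$ is nonnegative. The last claim follows from \eqref{eq:R}.
\end{proof}

\begin{proposition}\label{prop:lottery}
Some random, ex post incentive compatible, individually rational direct mechanism earns more than $R(r)$.
\end{proposition}

\begin{proof}
Fix $p\in(\xl,r)$ and a small $\tau>0$, and put $\delta=\tau(r-p)/N$. The seller first collects the reports. With probability $\tau$ she picks a buyer uniformly at random and sells to him at price $p$ if his report is at least $p$. With probability $1-\tau$ she runs $\cM(r)$ with one addition. If exactly $M$ buyers are high and all other reports are below $p$, she sells to the lowest high buyer at price $r$ with probability $\alpha(u)=\min\{1,\delta/(u-r)\}$.

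Fix the rivals' values. Without the addition, truthful reporting is optimal and individually rational in each branch. The addition leaves truthful payoffs unchanged. It does not help a buyer who reports high, because whenever it applies he could buy at $r$ anyway. It therefore helps only a type above $r$ who reports below $p$, and his gain is at most $\alpha(y_{(M)})(y_{(M)}-r)\le\delta$. That report costs him at least $(\tau/N)(r-p)=\delta$ in the first branch. So the mechanism is ex post incentive compatible.

Revenue is at least $(1-\tau)\big(R(r)+rE[\alpha(u)\one\{u\ge r,\ v<p\}]\big)$. On the event $v<p$, the density of $u$ is bounded away from zero on $[r,a]$. So for small $\tau$ the expectation is at least a positive constant times $\tau\log(1/\tau)$, which outweighs the loss $\tau R(r)$.
\end{proof}

\section{Revenue Comparisons}\label{sec:rev}

In the uniform example with $r=1/4$,
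\[
R(r)=3r(2a-r)(1-a)^2+\int_{1/4}^{1/2}\frac{(2-w)^3}{9}\,dw+\int_{1/2}^13w(1-w)^2\,dw=\frac{3197}{9216}.
\]
The other entries of Table 1 follow from \eqref{eq:R}, with $C=3/2$, $\kappa=1/32$ and $J(y)=\frac1{24}-\frac32(\frac5{12}-y)^2$ on $[r,a]$. HW's Theorem 6 asserts that the second line is optimal. The third line is a deterministic direct mechanism that earns more.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
\multicolumn{3}{|c|}{\textbf{Table 1: Three uniform buyers, $M=1$, $r=1/4$}}\\
\hline
Mechanism&Needs rebates&Revenue\\
\hline
$\cM(\infty)$&no&$3121/9216\approx0.3387$\\
$\cM(r)$, which attains $R^D$&no&$3197/9216\approx0.3469$\\
$\cM(a)$&no&$3205/9216\approx0.3478$\\
$\cM(k^*)$, which attains $R^*$&yes&$3213/9216\approx0.3486$\\
\hline
\end{tabular}
\end{center}

The differences in this example are small. In general, the following bound limits the gap that we leave open.

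\begin{proposition}\label{prop:approx}
If $M=1$, then $\max\{R(r),R(a),R(\infty)\}\ge\big(1-\frac{3-2\sqrt2}{4}\big)R^*>0.957\,R^*$.
\end{proposition}

\begin{proof}
We may assume $J(a)>\kappa$. Put $\phi=F(r)$, $t_1=F(k^*)-\phi$ and $t_2=F(a)-\phi$. Because $m$ is decreasing, $J$ is a concave function of $t=F(y)-\phi$. It therefore lies above $\kappa t/t_1$ for $t\le t_1$ and below it for $t\ge t_1$. By \eqref{eq:R},
\[
R^*-R(r)\le\frac{C\kappa t_1}{2},\qquad R^*-R(a)\le\frac{C\kappa(t_2-t_1)^2}{2t_1}.
\]
One of these bounds is at most $C\kappa t_2/4=Nr\phi^{N-1}t_2/4$.

For $s\le a$ we have $\psi(s)\le\psi(a)=r-a$, so $(s+a-r)[1-F(s)]$ is weakly increasing. Comparing $s=\xl$, $r$ and $a$ gives $\phi\le r/a$ and $1-F(a)\ge(1-\phi)/(2-r/a)$. Hence $t_2\le(1-\phi)^2/(2-\phi)$.

Finally, posting the price $r$ shows that $R^*\ge r(1-\phi^N)\ge Nr(1-\phi)\phi^{(N-1)/2}$, by the inequality of arithmetic and geometric means. Since $N\ge3$, the relative loss is at most $\phi(1-\phi)/[4(2-\phi)]\le(3-2\sqrt2)/4$.
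\end{proof}

\section{Extensions}\label{sec:ext}

The same arguments give two extensions of the baseline case $r\le\xl$. The first drops the assumption on $\psi$. It is the analogue of Ronen's \cite{Ronen} lookahead auction.

\begin{proposition}\label{prop:irr}
Let $r\le\xl$, and do not assume that $\psi$ is increasing. Use the rule of Theorem \ref{thm:easy}, with $a(w)$ redefined as the smallest maximizer of
\begin{equation}\label{eq:look}
[(M+1)b-Mw]\,[1-F(b)]^{M+1}\qquad\text{over }b\in[w,\xh].
\end{equation}
This rule is optimal among ex post incentive compatible direct mechanisms, random or not, that sell only to the top $M+1$ buyers. It earns at least half as much as any ex post incentive compatible direct mechanism.
\end{proposition}

\begin{proof}
Section \ref{sec:easy} uses monotonicity of $\psi$ only in Theorem \ref{thm:easy}, and Lemma \ref{lem:impl} implements the rule without rebates. Take any ex post incentive compatible direct mechanism. Condition on which buyers are the top $M+1$ and on the others' values. By Lemma \ref{lem:mono}, the probability of a sale to this group given $v=s$ increases in $s$. It is therefore, almost everywhere, a mixture of the indicators $\one\{s>b\}$, $b\in[w,\xh]$. Now
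\[
\int_b^{\xh}[\psi(s)+M(s-w)]\,(M+1)[1-F(s)]^Mf(s)\,ds
\]
equals \eqref{eq:look}, as differentiation in $b$ shows. So by \eqref{eq:MR}, sales to the top $M+1$ contribute at most our rule's revenue. Other sales contribute at most $E[w]$. Our rule earns at least $E[w]$, because $b=w$ is available.
\end{proof}

The second extension shows that rebates also accommodate asymmetric buyers.

\begin{proposition}
Let $r\le\xl$, let the seller have $K$ units, and let $N>K+M$. Let values be independent, with distributions $F_i$ on $[\xl,\xh]$ that each satisfy the assumptions of Section \ref{sec:model}. Among sets $S$ that contain the top $M$ buyers and at most $K$ others, choose the first, in a fixed order, that maximizes
\[
\sum_{i\in S}\psi_i(x_i)-M\max_{j\notin S}x_j .
\]
Sell to the members of $S$ outside the top $M$, with the transfers of Lemma \ref{lem:impl}. This is optimal among mechanisms with rebates.
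\end{proposition}

\begin{proof}
Lemmas \ref{lem:nec} and \ref{lem:impl} apply buyer by buyer. Whatever the seller does, the final holders form such a set $S$, and the displayed expression is the virtual surplus. So the rule maximizes $V$ pointwise. While a buyer's report is below $y_{(M)}$, raising it adds the same nonnegative amount to every set containing him and weakly lowers every other set. Reports above $y_{(M)}$ always succeed. So success has a threshold $\theta\le y_{(M)}$. After an unsuccessful report the top $M$ rivals all remain, and $\pi_i=y_{(M)}\ge\theta$.
\end{proof}

\section{Concluding Remarks}\label{sec:conc}

When the later auction has a low reserve price, the earlier seller's best revenue depends on what her payments can be conditioned on and on the equilibrium concept she relies on. One inequality, $J(a)\le\kappa$, tells her whether these distinctions matter. If it holds, HW's mechanism is optimal in all three classes. If it fails, the three classes yield three different revenues, and with rebates she should sell at the competitor's reserve price only below a ceiling.

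The exact value of $R^B$ when $J(a)>\kappa$ remains open. Proposition \ref{prop:lottery} suggests why it is hard to find. Occasional sales to buyers with negative virtual values can pay for themselves by discouraging high types from hiding below $r$.

\section{Appendix: Proving Theorems \ref{thm:main} and \ref{thm:direct}}

Throughout, $G$ is the distribution of $Y_{(M)}$, and $H_L(s)$ is the average of $H_q(s)$ over $q$ drawn from $F$ conditional on $q<r$.

\subsection{Optimality of the ceiling mechanism}\label{app:main}

\emph{Multipliers.} Let $b=k^*\wedge a$, and define
\[
\mu(s)=\begin{cases}-\psi(s)f(s)&s<r,\\ m(s)f(s)&r\le s<b,\\ 0&s\ge b.\end{cases}
\]
Then $\int_r^y\mu=J(y)\wedge\kappa$ for $y\ge r$. On $(\xl,a)$ we have $\psi<0$, so
\[
e(s)=\frac{sf(s)}{1-F(s)}=\frac{1}{1-\psi(s)/s}
\]
is increasing there. For $s<b$,
\[
\mu(s)=[1-F(s)]\,\Big[1-\Big(1+\frac{M(s-r)^+}{s}\Big)e(s)\Big].
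\]
Both factors are positive and decreasing, so $\mu$ is strictly decreasing on $(\xl,b)$.

Take any incentive compatible mechanism with rebates. For $q<r<x$, inequality \eqref{eq:IC} gives $\int_r^x(H_q-H)\le\int_{\xl}^rH$. Average over $q$, and then integrate over $x\in(r,b]$ against the measure $-d\mu$, which has mass $\mu(r)$. This yields
\begin{equation}\label{eq:agg}
\int_r^b\mu\,(H_L-H)\le\mu(r)\int_{\xl}^rH\le\int_{\xl}^r\mu H .
\end{equation}
In other words $\Gamma(P)\ge0$, where
\begin{align*}
\Gamma(P)&=N\Big[\int_{\xl}^b\mu H-\int_r^b\mu H_L\Big]\\
&=E\sum_i\Big[\frac{\mu(X_i)}{f(X_i)}\one\{X_i\ge\pi_i\}-\frac{\one\{X_i<r\}}{F(r)}\int_{r\vee\pi_i}^{\xh}\mu\Big].
\end{align*}

\emph{Pointwise maximization.} If the seller never sells, then $H=0$ below $r$ and $H=H_L=G$ above $r$, so $\Gamma=0$. Hence $V+\Gamma=E\sum_jP_j\tilde\Delta_j$, where $\tilde\Delta_j$ is the change in the integrand caused by selling to $j$. Put $\tilde\psi=\psi+\mu/f$. It equals $0$ below $r$, $-M(s-r)$ on $[r,b)$, and $\psi$ from $b$ on. The changes are as follows.
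\begin{enumerate}
\item If $j$ is low or ranks below $M+1$, only his own access price changes, and $\tilde\Delta_j\le\tilde\psi(x_j)$. This bound is nonpositive for $x_j<a$ and negative for $r<x_j<a$.
\item If $j$ is high and $u<r$, then $\tilde\Delta_j=r$.
\item If $j$ is high and $v<r\le u$, the access price of each of the $N-M$ low buyers falls from $u$ to $r$. So
\[
\tilde\Delta_j=r-\frac{N-M}{F(r)}\,[J(u)\wedge\kappa]=r\,[1-J(u)/\kappa]^+.
\]
\item If $v\ge r$ and $j$ ranks $M+1$, then $\tilde\Delta_j=\tilde\psi(v)+M(v-w)$. This is zero if $v<b$ and $w=r$, and negative at all other profiles with $v<a$. It equals $\psi(v)+M(v-w)$ if $v\ge a$.
\item If $v\ge r$ and $j$ is among the top $M$, then $\tilde\Delta_j$ is the quantity in case 4 minus $F(r)^{-1}\int_v^u\mu$ for each low buyer.
\end{enumerate}
When $a\le x_j\le v$, the bound in case 1 is $\psi(x_j)\le\psi(v)+M(v-w)$. So at almost every profile $\cM(k^*)$ chooses a maximizer from among keeping the unit and the sales $\tilde\Delta_1,\dots,\tilde\Delta_N$.

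\emph{Complementary slackness.} Under $\cM(k^*)$, $H=0$ below $r$. A low reporter's access price is $r$ in the first case of \eqref{eq:theta} and $Y_{(M)}$ in the second. So for $s\in[r,b)$,
\[
H(s)=H_L(s)=G(s)+B(s),\qquad B(s)=\Pr(Y_{(M+1)}<r,\ s<Y_{(M)}<k^*).
\]
Thus $\Gamma=0$ under $\cM(k^*)$. By Lemma \ref{lem:nec}, any incentive compatible, individually rational mechanism with rebates earns at most
\begin{equation}\label{eq:chain}
V(P)\le V(P)+\Gamma(P)\le R(k^*).
\end{equation}
Together with \eqref{eq:R}, this proves Theorem \ref{thm:main}.\qed

\subsection{Deterministic ex post mechanisms}\label{app:det}

Fix a direct mechanism, a set $T$ of $M+1$ buyers, and the values of the other buyers. Here let $w$ be the maximum of $r$ and those values. For a profile $z$ of values in $T$, let $\sigma(z)$ be the probability that the unit goes to a member of $T$. Let $\bar\sigma(s)$ be the expectation of $\sigma(z)$ given $\min z=s$. The next lemma holds for every $r$ and needs no assumption on $\psi$.

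\begin{lemma}\label{lem:mono}
Suppose that the mechanism is ex post incentive compatible and $\min z>w$. Obtain $z'$ from $z$ by replacing some coordinates with distinct numbers below $\min z$. Then $\sigma(z')\le\sigma(z)$ if all the new numbers exceed $w$, or if the mechanism is deterministic and all but one of them do. Consequently $\bar\sigma(s)$ is weakly increasing for $s>w$.
\end{lemma}

\begin{proof}
Make the replacements in decreasing order of the new numbers. It then suffices to treat one replacement, of $z_i$ by $z_i'$. Buyer $i$'s rivals satisfy $y_{(M)}>w=r\vee y_{(M+1)}$. Let $h_q(s)$ be the probability that $\pi_i\le s$ when he reports $q$ against them. Then $h_q(s)=\sigma(q,z_{-i})$ for $w<s<y_{(M)}$, and $h_q(s)=1$ for $s>y_{(M)}$. Adding the incentive constraints of types $z_i$ and $z_i'$ gives
\[
\int_{z_i'}^{\min z}[h_{z_i}(s)-h_{z_i'}(s)]\,ds\ge0 .
\]
If $z_i'>w$, the integrand is $\sigma(z)-\sigma(z')$, and the claim follows. If the mechanism is deterministic, we need only consider $\sigma(z)=0$. Then $h_{z_i}$ vanishes below $y_{(M)}$, so $h_{z_i'}$ vanishes almost everywhere on $(z_i',\min z)$, and $\sigma(z')=0$.

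For the last claim, let $w<s'<s$. Draw $z'$ conditional on $\min z'=s'$. Raise its lowest coordinate to $s$, and redraw each other coordinate that is below $s$ from $F$ conditional on exceeding $s$. The resulting $z$ has the distribution conditional on $\min z=s$, and $\sigma(z')\le\sigma(z)$ almost surely.
\end{proof}

Now take a deterministic, ex post incentive compatible direct mechanism. Let $\sigma_0$ be the probability of a sale to a high buyer, given that exactly $M$ buyers are high. Let $\sigma_1(s)$ be that probability given that exactly $M+1$ are high and $v=s>r$.

Draw a profile with exactly $M$ high buyers, and let $T$ consist of them and one low buyer chosen uniformly at random. Raise his value to $s$, and redraw each high value below $s$ from $F$ conditional on exceeding $s$. This produces the distribution that defines $\sigma_1(s)$. So Lemma \ref{lem:mono} gives $\sigma_0\le\sigma_1(s)$.

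Sales to low buyers have negative marginal revenue. Hence, by \eqref{eq:MR}, the profiles with exactly $M$ or $M+1$ high buyers contribute at most
\[
r\sigma_0\Pr(\text{exactly $M$ high})-E\big[m(v)\,\sigma_1(v)\,\one\{\text{exactly $M+1$ high}\}\big]
\]
to $V$. This can only increase if we replace $\sigma_1(v)$ by $\sigma_0$ for $v<a$ and by $1$ for $v\ge a$. At all other profiles $\cM(r)$ and $\cM(\infty)$ coincide and maximize \eqref{eq:MR}. Revenue is therefore at most $\sigma_0R(\infty)+(1-\sigma_0)R(r)$. Both mechanisms belong to the class, so $R^D=\max\{R(r),R(\infty)\}$.\qed

\subsection{Rebates are strictly valuable when $J(a)>\kappa$}\label{app:strict}

Write $k=k^*<a$. Suppose that the revenues of a sequence of incentive compatible, individually rational direct mechanisms tend to $R(k)$. Let $P$ be a weak$^*$ limit of a subsequence of their allocation rules in $L^\infty$. The functional $V$ is weak$^*$ continuous, so $V(P)\ge R(k)$. For fixed $x$, the left side of \eqref{eq:IC} converges weakly as a function of $q$. Taking rational $x$ and using continuity in $x$, we see that $P$ satisfies \eqref{eq:IC} for almost every $q$ and all $x$, in both directions.

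That suffices for \eqref{eq:agg} and \eqref{eq:chain}, which must therefore hold with equality. Statements below hold almost everywhere. Since $\mu$ is strictly decreasing on $(\xl,k)$, equality in \eqref{eq:agg} gives $H=0$ below $r$ and
\begin{equation}\label{eq:bind}
\int_r^x(H-H_L)\ge0\ \text{ for all }x>r,\quad\text{with equality for }x\le k .
\end{equation}
Equality in \eqref{eq:chain} means that $P$ maximizes $\tilde\Delta$ pointwise. Cases 1--5 then imply:
\begin{enumerate}
\item[(a)] The unit never goes to a buyer with value in $(r,a)$ who ranks below $M+1$.
\item[(b)] When $r<v<a$, it goes to one of the top $M+1$ only if exactly $M+1$ buyers are high and $v<k$, and then only to the buyer ranked $M+1$.
\item[(c)] When exactly $M$ buyers are high and $u<k$, it goes to one of them.
\end{enumerate}
For $s\in(r,a)$, put $A_q(s)=H_q(s)-G(s)=\Pr(\pi_i\le s<Y_{(M)})$. Similarly put $A=H-G$ and $A_L=H_L-G$.

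\emph{Step 1: $A=B$ on $(r,a)$.} By (a) and (b), $A=0=B$ on $(k,a)$. Then \eqref{eq:bind} forces $A_L=0$ there. So no high buyer gets the unit when exactly $M$ are high and $u>k$. Together with (b), (c), and the absence of sales to low buyers, this gives $A_L=B$ on $(r,k)$. By \eqref{eq:bind}, $A=B$ there too.

\emph{Step 2: when $r<v<k<u$, none of the top $M+1$ gets the unit.} Let $q\in(r,k)$. By (a), (b) and Step 1, type $q$ gets the first unit while $Y_{(M+1)}<r$ and $Y_{(M)}>q$ with probability $B(q)$. For $s\in(q,k)$, the part of this event with $Y_{(M)}\le s$ has probability at most $B(q)-B(s)$. Hence $A_q(s)\ge B(s)=A(s)$. Inequality \eqref{eq:IC} with $x=a$ now forces $A_q=0$ on $(k,a)$. With (b), this proves the claim.

\emph{Step 3: type $r$ gains by overreporting.} Let $q\in(k,a)$ and $s\in(r,q)$. The event $\pi_i\le s<Y_{(M)}$ requires that the unit go to buyer $i$, or else to one of his top $M$ rivals while $Y_{(M+1)}\le s$. In either case, using (a), he is among the top $M+1$ and $v=q\wedge Y_{(M)}\in(r,a)$. By (b) and Step 2, exactly $M+1$ buyers are high and $u<k$. Since $q>k$, it follows that
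\[
A_q(s)\le\Pr(Y_{(M+1)}<r,\ s<Y_{(M)},\ Y_{(M-1)}<k)\le B(s).
\]
The last inequality is strict for $s<k$. So $\int_r^q(H_q-H)<0$, contradicting \eqref{eq:IC} with $x=r$. Therefore $R^B<R^*$, which completes the proof of Theorem \ref{thm:direct}.\qed

\end{document}
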